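\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fp}{F_\lambda^p(\Gamma)}
\newcommand{\Bu}{B_u^p(|\Gamma|)}
\newcommand{\CV}{CV_p(\Gamma)}
\newcommand{\Mp}{M_{cb}A_p(\Gamma)}
\newcommand{\Qp}{Q_{pcb}(\Gamma)}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[The $p$-AP and diagonals of compact operators]{On the $p$-approximation property of discrete groups and diagonals of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$, Chung characterized the $p$-approximation property of an exact countable group by the $p$-operator invariant translation approximation property, by a fixed-point tensor product identity, and by approximation properties of the invariant $\ell^p$ uniform Roe algebra. We give a short proof of this theorem. Each condition is tested on the closed span of the diagonals of a compact operator. The same test yields Chung's characterizations for groups that need not be exact.
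\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The reduced $C^*$-algebra of a countable group $\Gamma$ lies in the translation invariant part of its uniform Roe algebra, and Roe asked when the two coincide \cite[Section~11.5.3]{Roe}. Zacharias \cite{Zach} proved that, for exact groups, the version of this equality with operator space coefficients is equivalent to the approximation property of Haagerup and Kraus \cite{HK}. Katsura and Uuye \cite{KU} showed that a weaker fixed-point identity already suffices.

Chung \cite[Theorem~6.10]{Chung} extended these results to $1<p<\infty$. For exact $\Gamma$, the $p$-approximation property ($p$-AP) of An, Lee and Ruan \cite{ALR} is equivalent to six other conditions. Among them are the identities
\[
B_u^p(|\Gamma|,S)^\Gamma=\Fp\otimes S
\quad\text{and}\quad
(\Bu\otimes S)^\Gamma=\Bu^\Gamma\otimes S,
\]
each required for all closed subspaces $S\subseteq K(\ell^p)$. The proof in \cite{Chung} follows the plan of \cite{KU}. It establishes $p$-nuclearity of $\Bu$, and the equivalence of a slice map property for Fubini products with the $p$-operator approximation property ($p$-OAP). It then recovers the $p$-AP from finite-rank maps, using the coproduct of $\Fp$, a representation theorem for the predual of the multiplier algebra, and Cohen--Hewitt factorization. It also relies on the equivalence of the $p$-AP with the $p$-OAP of $\Fp$ \cite[Theorem~5.5]{ALR}.

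We prove the full theorem (Theorem~\ref{thm:main}) without these results. Let $x$ be a compact operator on $\ell^p(\Gamma)$, let $x_g$ be the part of its matrix on the diagonal $st^{-1}=g$, and let $S$ be the closed span of the $x_g$. The $p$-AP follows once we know that $x\in S$ for every $x$. A permutation of coordinates turns $1\otimes x$ into an invariant operator $a$ with entries $x_g$. Each of the six conditions places $a$ in $\CV\otimes S$, where $\CV$ is the algebra of $p$-convoluters. Finally, a coordinate compression sends $a$ to $x$ and $\CV\otimes S$ into $S$. In particular, the fixed-point identities lead to the $p$-AP with no finite-rank maps in between.

The argument also gives the characterizations in \cite[Theorems~6.2, 6.7 and~6.9]{Chung}, which do not assume exactness (Theorem~\ref{thm:general}). Apart from basic functional analysis, we quote three background facts, all of which are used in \cite{Chung} as well. These are Daws' description of the multiplier algebra, the duality through which the $p$-AP is defined, and the equivalence of exactness with property A.

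The ingredients have precedents. Lemma~\ref{lem:compact} is a variant of the descriptions of the predual in \cite{HK} and \cite[Proposition~4.3]{ALR}, and uses Grothendieck's null sequence device. The permutation is that of Fell's absorption principle. The compression is the usual one for extracting multipliers (see \cite[Theorem~12.3.10]{BO} and \cite[Lemma~6.1]{Chung}), and testing a tensor on the smallest available coefficient space goes back to Kraus \cite{Kraus}. For $p=2$, Schur multipliers of compact operators were related to the approximation property in \cite[Section~3]{LdlS}, and a Fej\'er type characterization was given in \cite{CN}. The closest precedent we know for Proposition~\ref{prop:test} is Andreou's weak$^*$ argument for comodules \cite[Section~3]{And}. Proposition~\ref{prop:forward} and Lemma~\ref{lem:exact} follow \cite{Zach,Chung} and are proved in full. Our contribution is the reduction of all the converse implications to Proposition~\ref{prop:test}, together with its direct proof.

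Section~2 fixes notation, Section~3 proves the criterion for the $p$-AP, and Section~4 deduces the characterizations. Section~5 is a supplement on the $p$-weak amenability constant.

\section{Preliminaries}

Throughout, $\Gamma$ is a discrete group, $1<p<\infty$, and $1/p+1/q=1$. The letter $E$ denotes an $SQ_p$ space, that is, a subspace of a quotient of an $L^p$ space. By a $p$-operator space we mean a norm-closed subspace $S\subseteq B(E)$. We put $\ell^p=\ell^p(\mathbb N)$ and write $c_c(\Gamma)$ for the finitely supported functions on $\Gamma$.

\subsection{$\ell^p$ uniform Roe algebras and tensor products}

An operator $a\in B(\ell^p(\Gamma,E))$ is determined by its entries $a_{s,t}\in B(E)$. It has \emph{finite propagation} if $\{st^{-1}:a_{s,t}\neq0\}$ is finite, and it is \emph{invariant} if $a_{s,t}=a_{st^{-1},e}$ for all $s,t$. A superscript $\Gamma$ denotes the invariant part of a space of operators.

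Let $B_u^p(|\Gamma|,S)$ be the closure of the finite propagation operators with entries in $S$, and put $\Bu=B_u^p(|\Gamma|,\mathbb C)$. For countable $\Gamma$, the latter is the $\ell^p$ uniform Roe algebra of a proper right-invariant metric. Put $\CV=B(\ell^p(\Gamma))^\Gamma$, and let $\Fp$ be the closed span of the translations $\lambda_g:\delta_t\mapsto\delta_{gt}$. Thus
\[
\Fp\subseteq\Bu^\Gamma\subseteq\CV.
\]

For $c\in B(\ell^p(\Gamma))$ and $y\in B(E)$, the matrix $c\otimes y=[c_{s,t}y]$ has norm $\|c\|\|y\|$ on $\ell^p(\Gamma,E)$. Given a closed subspace $V\subseteq B(\ell^p(\Gamma))$, let $V\otimes S$ be the closed span of the operators $c\otimes y$ with $c\in V$ and $y\in S$. The definitions give
\begin{equation}\label{eq:chain}
\Fp\otimes S\subseteq\Bu^\Gamma\otimes S
\subseteq(\Bu\otimes S)^\Gamma\subseteq B_u^p(|\Gamma|,S)^\Gamma.
\end{equation}

Let $S\subseteq B(\ell^p)$, $f\in V^*$ and $\psi\in S^*$. The slice maps $f\otimes\id:V\otimes S\to S$ and $\id\otimes\psi:V\otimes S\to V$ are bounded, and
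\begin{equation}\label{eq:slice}
\psi((f\otimes\id)(a))=f((\id\otimes\psi)(a)).
\end{equation}
Indeed, \eqref{eq:slice} is clear for algebraic tensors. Slicing by a functional $\langle\eta,\,\cdot\,\xi\rangle$ with $\|\xi\|=\|\eta\|=1$ is contractive, and taking the supremum over such functionals bounds the other slice. Hence a bounded finite-rank map $T=\sum_jf_j(\cdot)c_j$ from $V$ to $B(\ell^p(\Gamma))$ acts boundedly on $V\otimes S$ by
\begin{equation}\label{eq:rank}
(T\otimes\id)(a)=\sum_jc_j\otimes(f_j\otimes\id)(a).
\end{equation}

\begin{defn} (cf.\ \cite{ALR} and \cite[Sections~2.4 and~4]{Chung})
An inclusion $V\subseteq W$ of closed subspaces of $B(\ell^p(\Gamma))$ has the \emph{$p$-OAP} if there is a net of bounded finite-rank maps $T_\alpha:V\to W$ with $(T_\alpha\otimes\id)(a)\to a$ in norm for all $a\in V\otimes K(\ell^p)$. It has the \emph{strong $p$-OAP} if this holds with $B(\ell^p)$ in place of $K(\ell^p)$. When $V=W$, these properties are attributed to $V$.

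The group $\Gamma$ has the \emph{$p$-operator invariant translation approximation property} ($p$-operator ITAP) if $B_u^p(|\Gamma|,S)^\Gamma=\Fp\otimes S$ for all closed subspaces $S\subseteq K(\ell^p)$.
\end{defn}

\subsection{Schur multipliers and the $p$-AP}

For a kernel $k:\Gamma\times\Gamma\to\mathbb C$, put $M_k(a)=[k(s,t)a_{s,t}]$. When $k(s,t)=u(st^{-1})$, we write $m_u$ for $M_k$.

\begin{lem}\label{lem:schur} (cf.\ \cite[Lemma~2.8]{Chung})
Let $\Omega$ be a measure space, and suppose that
\begin{equation}\label{eq:factor}
k(s,t)=\int_\Omega\beta_s(z)\alpha_t(z)\,dz,\qquad
\sup_s\|\beta_s\|_q\,\sup_t\|\alpha_t\|_p\leq C.
\end{equation}
Then $M_k$ has norm at most $C$ on $B(\ell^p(\Gamma,E))$.
\end{lem}

\begin{proof}
For finitely supported $\xi\in\ell^p(\Gamma,E)$ and $\eta\in\ell^q(\Gamma,E^*)$, put $\xi^z=(\alpha_t(z)\xi_t)_t$ and $\eta^z=(\beta_s(z)\eta_s)_s$. H\"older's inequality gives
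\[
\Bigl|\sum_{s,t}k(s,t)\langle\eta_s,a_{s,t}\xi_t\rangle\Bigr|
=\Bigl|\int_\Omega\langle\eta^z,a\xi^z\rangle\,dz\Bigr|
\leq C\|a\|\|\eta\|\|\xi\|.\qedhere
\]
\end{proof}

Let $\Mp$ be the space of $p$-completely bounded multipliers of the Fig\`a-Talamanca--Herz algebra $A_p(\Gamma)$, with norm denoted by $\|u\|$. We use it through the following description.

\begin{thm}\label{thm:daws} \cite[Proposition~8.4 and Theorem~8.6]{Daws}
A function $u$ belongs to $\Mp$ if and only if $m_u$ is bounded on $B(\ell^p(\Gamma))$. In that case $\|u\|=\|m_u\|$, and the kernel $u(st^{-1})$ has a factorization \eqref{eq:factor} for every $C>\|u\|$.
\end{thm}

Let $\Qp$ be the closed span of the point evaluations in $\Mp^*$. Then $\Mp=\Qp^*$ isometrically \cite{ALR}.

\begin{defn} \cite{ALR}
The group $\Gamma$ has the \emph{$p$-AP} if the constant function $1$ lies in the weak$^*$ closure of $c_c(\Gamma)$ in $\Mp$.
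\end{defn}

One may equally use $A_p(\Gamma)$ here, since it contains $c_c(\Gamma)$ densely and embeds contractively in $\Mp$.

\section{The $p$-AP and diagonals of compact operators}

This section contains the criterion from which all the converse implications will follow. For $I\subseteq\Gamma$, operators on $\ell^p(I)$ are extended by zero to $\ell^p(\Gamma)$. A \emph{finite matrix} is a linear combination of the matrix units $e_{s,t}$. The finite matrices indexed by $I$ are dense in $K(\ell^p(I))$.

\begin{lem}\label{lem:compact}
Let $\Gamma$ be infinite and let $\omega\in\Qp$. There are a countably infinite set $I\subseteq\Gamma$ and an operator $x\in K(\ell^p(I))$ such that
\[
|\omega(u)|\leq\|m_u(x)\|\qquad(u\in\Mp).
\]
\end{lem}

\begin{proof}
Let $N$ be the set of functionals $u\mapsto\varphi(m_u(y))$, where $y$ is a finite matrix, $\varphi\in B(\ell^p(\Gamma))^*$, and $\|y\|,\|\varphi\|\leq1$. These are linear combinations of point evaluations, so $N\subseteq\Qp$. The norm of an operator is the supremum of the norms of its finite corners, so Theorem~\ref{thm:daws} gives $\|u\|=\sup_{\nu\in N}|\nu(u)|$. Thus the summation map $\ell^1(N)\to\Qp$ has isometric adjoint, and is therefore onto. It follows that
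\[
|\omega(u)|\leq\sum_{n=1}^\infty c_n\|m_u(y_n)\|\qquad(u\in\Mp)
\]
for a summable sequence $c_n\geq0$ and finite matrices $y_n$ of norm at most one. Choose $\varepsilon_n>0$ with $\varepsilon_n\to0$ and $\sum_nc_n/\varepsilon_n\leq1$.

Replacing a matrix $y$ by a right translate $[y_{sr,tr}]$ changes neither $\|y\|$ nor $\|m_u(y)\|$. As $\Gamma$ is infinite, we may thus assume that $y_n$ is supported in $I_n\times I_n$ for pairwise disjoint nonempty finite sets $I_n$. Put $I=\bigcup_nI_n$. The block diagonal operator $x=\bigoplus_n\varepsilon_ny_n$ is compact, and
\[
|\omega(u)|\leq\sup_n\varepsilon_n\|m_u(y_n)\|=\|m_u(x)\|.\qedhere
\]
\end{proof}

For $I\subseteq\Gamma$, let $U$ be the isometry of $\ell^p(\Gamma,\ell^p(I))=\ell^p(\Gamma\times I)$ that permutes the basis by $\delta_{(r,t)}\mapsto\delta_{(tr,t)}$. For $x\in B(\ell^p(I))$ and $a\in B(\ell^p(\Gamma\times I))$, put
\[
\Delta(x)=U(1\otimes x)U^{-1},\qquad
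R(a)=[a_{(s,s),(t,t)}]_{s,t\in I}.
\]
The map $\Delta$ is isometric, and $R$ is contractive because it is a compression to a set of coordinates. Evaluating on basis vectors gives
\begin{equation}\label{eq:DR}
\Delta(e_{s,t})=\lambda_{st^{-1}}\otimes e_{s,t},\qquad
R(c\otimes y)=[c_{s,t}y_{s,t}]_{s,t\in I}.
\end{equation}

\begin{prop}\label{prop:test}
Suppose that, for every closed subspace $S\subseteq K(\ell^p)$, every $a\in\Fp\otimes K(\ell^p)$ with entries in $S$ belongs to $\CV\otimes S$. Then $\Gamma$ has the $p$-AP.
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is infinite. Let $\omega\in\Qp$ vanish on $c_c(\Gamma)$. By the Hahn--Banach theorem, it suffices to show that $\omega(1)=0$. Take $I$ and $x$ from Lemma~\ref{lem:compact}, and identify $\ell^p(I)$ with $\ell^p$. Let $S\subseteq K(\ell^p)$ be the closed span of the diagonals $x_g=m_{\delta_g}(x)$, $g\in\Gamma$. Then
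\[
\Delta(x)\in\Fp\otimes K(\ell^p),\qquad
\Delta(x)_{g,h}=x_{gh^{-1}},\qquad
R(\Delta(x))=x.
\]
Indeed, all three assertions hold for matrix units by \eqref{eq:DR}, and they pass to $x$ by linearity and continuity. By the first two and the hypothesis, $\Delta(x)\in\CV\otimes S$.

An operator $c\in\CV$ is constant along each diagonal, so \eqref{eq:DR} gives $R(c\otimes x_g)=c_{g,e}x_g$. Hence $R$ maps $\CV\otimes S$ into $S$, and $x=R(\Delta(x))\in S$. In other words, $m_{u_n}(x)\to x$ for some sequence $(u_n)$ in $c_c(\Gamma)$. Therefore
\[
|\omega(1)|=|\omega(1-u_n)|\leq\|x-m_{u_n}(x)\|\longrightarrow0.\qedhere
\]
\end{proof}

\section{Characterizations of the $p$-AP}

We first derive the consequences of the $p$-AP. We then apply Proposition~\ref{prop:test}, first to arbitrary groups and afterwards to exact ones.

\subsection{Coefficient spaces}

\begin{prop}\label{prop:forward} (cf.\ \cite{Zach} and \cite[Theorem~6.5]{Chung})
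Suppose that $\Gamma$ has the $p$-AP, and let $S\subseteq B(E)$ be a $p$-operator space. Then:
\begin{enumerate}
\item[(i)] $B_u^p(|\Gamma|,S)$ contains every $a\in B_u^p(|\Gamma|,B(E))$ with entries in $S$;
\item[(ii)] the four spaces in \eqref{eq:chain} coincide;
\item[(iii)] $\Bu^\Gamma=\Fp$, and this space has the strong $p$-OAP.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=B_u^p(|\Gamma|,B(E))$. By Lemma~\ref{lem:schur} and Theorem~\ref{thm:daws}, $m_u$ acts on $A$ with norm at most $\|u\|$. For $a\in A$ and $\varphi\in A^*$, the functional $u\mapsto\varphi(m_u(a))$ thus has norm at most $\|\varphi\|\|a\|$. It is a linear combination of point evaluations when $a$ has finite propagation, so it lies in $\Qp$ for every $a$. The $p$-AP therefore puts $\id_A$ in the weak operator closure of $\{m_u:u\in c_c(\Gamma)\}$. This set is convex, so its weak and strong operator closures agree. We obtain a net $(u_\alpha)$ in $c_c(\Gamma)$ with $m_{u_\alpha}(a)\to a$ in norm for all $a\in A$.

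If $a$ has entries in $S$, then so do the finite propagation operators $m_{u_\alpha}(a)$, which gives (i). If $a$ is also invariant, then
\[
m_{u_\alpha}(a)=\sum_gu_\alpha(g)\lambda_g\otimes a_{g,e}\in\Fp\otimes S.
\]
This gives (ii), and the case $S=\mathbb C$ is the equality in (iii). Finally, take $E=\ell^p$. The finite-rank maps $T_\alpha(c)=\sum_gu_\alpha(g)c_{g,e}\lambda_g$ on $\Fp$ satisfy $T_\alpha\otimes\id=m_{u_\alpha}$ on $\Fp\otimes B(\ell^p)$, which proves the strong $p$-OAP.
\end{proof}

\subsection{Arbitrary groups and the convolver inclusion}

\begin{thm}\label{thm:general} (cf.\ \cite[Theorems~6.2, 6.7 and~6.9]{Chung})
For a discrete group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ has the $p$-AP.
\item[(b)] $\Bu^\Gamma$ has the strong $p$-OAP.
\item[(c)] $\Bu^\Gamma$ has the $p$-OAP.
\item[(d)] The inclusion $\Fp\subseteq\CV$ has the strong $p$-OAP.
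\item[(e)] The inclusion $\Fp\subseteq\CV$ has the $p$-OAP.
\item[(f)] $\Gamma$ has the $p$-operator ITAP and, for each closed subspace $S\subseteq K(\ell^p)$, the space $B_u^p(|\Gamma|,S)$ consists of all elements of $B_u^p(|\Gamma|,K(\ell^p))$ with entries in $S$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:forward}, (a) implies (b) and (f). Restricting the approximating maps gives (b)$\Rightarrow$(c)$\Rightarrow$(e) and (b)$\Rightarrow$(d)$\Rightarrow$(e). It remains to check the hypothesis of Proposition~\ref{prop:test} under (e) and under (f). Let $a\in\Fp\otimes K(\ell^p)$ have entries in a closed subspace $S\subseteq K(\ell^p)$.

Assume (e). If $\psi\in K(\ell^p)^*$ vanishes on $S$, then $(\id\otimes\psi)(a)=[\psi(a_{s,t})]=0$. By \eqref{eq:slice} and the Hahn--Banach theorem, $(f\otimes\id)(a)\in S$ for all $f\in\Fp^*$. By \eqref{eq:rank}, the approximants $(T_\alpha\otimes\id)(a)$ lie in $\CV\otimes S$, and hence so does $a$.

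Under (f), we have directly $a\in B_u^p(|\Gamma|,S)^\Gamma=\Fp\otimes S$, which is contained in $\CV\otimes S$.
\end{proof}

\subsection{Exact groups}

A countable group is exact if and only if it has property A \cite{GK,Ozawa}. We use the formulation of Higson and Roe \cite{HR}: there are finite sets $D_n\subseteq\Gamma$ and probability measures $\mu_t^n$ supported in $D_nt$, for $t\in\Gamma$ and $n\in\mathbb N$, such that
\[
\lim_{n\to\infty}\sup_{t\in\Gamma}\|\mu^n_{gt}-\mu^n_t\|_1=0\qquad(g\in\Gamma).
\]

\begin{lem}\label{lem:exact} (cf.\ \cite[Lemma~3.1]{Zach} and \cite[Lemma~6.4]{Chung})
Let $\Gamma$ be countable and exact. If $a\in\Fp\otimes K(\ell^p)$ has entries in a closed subspace $S\subseteq K(\ell^p)$, then $a\in(\Bu\otimes S)^\Gamma$.
\end{lem}

\begin{proof}
Put $k_n(s,t)=\sum_{z\in\Gamma}\mu_s^n(z)^{1/q}\mu_t^n(z)^{1/p}$. Each $M_{k_n}$ is contractive by Lemma~\ref{lem:schur}, and
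\[
1\geq k_n(s,t)\geq\sum_z\min\{\mu_s^n(z),\mu_t^n(z)\}
=1-\tfrac12\|\mu_s^n-\mu_t^n\|_1.
\]
Thus $\|M_{k_n}(\lambda_g)-\lambda_g\|=\sup_t|1-k_n(gt,t)|\to0$ for every $g$. Since $a$ lies in the closed span of the tensors $\lambda_g\otimes y$, it follows that $M_{k_n}(a)\to a$. Moreover, $a$ is invariant and $k_n(s,t)=0$ unless $st^{-1}\in D_n^{-1}D_n$, so
\[
M_{k_n}(a)=\sum_{g\in D_n^{-1}D_n}M_{k_n}(\lambda_g)\otimes a_{g,e}\in\Bu\otimes S.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main} \cite[Theorem~6.10]{Chung}
For $1<p<\infty$ and an exact countable discrete group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ has the $p$-AP.
\item[(ii)] $\Gamma$ has the $p$-operator ITAP.
\item[(iii)] $B_u^p(|\Gamma|,S)^\Gamma=(\Bu\otimes S)^\Gamma=\Fp\otimes S$ for all closed subspaces $S\subseteq K(\ell^p)$.
\item[(iv)] The same equalities hold for all $SQ_p$ spaces $E$ and all closed subspaces $S\subseteq B(E)$.
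\item[(v)] $\Bu^\Gamma$ has the $p$-OAP.
\item[(vi)] $\Bu^\Gamma$ has the strong $p$-OAP.
\item[(vii)] $(\Bu\otimes S)^\Gamma=\Bu^\Gamma\otimes S$ for all closed subspaces $S\subseteq K(\ell^p)$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (i), (v) and (vi) are equivalent by Theorem~\ref{thm:general}. Proposition~\ref{prop:forward} gives (i)$\Rightarrow$(iv), the implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are trivial, and (ii)$\Rightarrow$(vii) follows from \eqref{eq:chain}.

Assume (vii), and let $a\in\Fp\otimes K(\ell^p)$ have entries in a closed subspace $S\subseteq K(\ell^p)$. By Lemma~\ref{lem:exact},
\[
a\in(\Bu\otimes S)^\Gamma=\Bu^\Gamma\otimes S\subseteq\CV\otimes S.
\]
Proposition~\ref{prop:test} now gives (i).
\end{proof}

\section{The $p$-weak amenability constant}

The equivalences in Theorem~\ref{thm:general} are accompanied in \cite{Chung} by an equality of constants. It was not needed above, and we include it for completeness. The argument is the classical multiplier extraction, carried out with $\Delta$ and $R$.

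For a map $T:V\to W$, put $\|T\|_{pcb}=\sup_n\|T\otimes\id_{B(\ell_n^p)}\|$. Let $\Lambda(V,W)$ be the infimum of all $C$ such that the inclusion $V\subseteq W$ is a point-norm limit of finite-rank maps with $\|T\|_{pcb}\leq C$. Let $\Lambda_p(\Gamma)$ be the infimum of all $C$ such that $A_p(\Gamma)$ has an approximate identity bounded by $C$ in $\Mp$. In both cases $\inf\emptyset=\infty$. Since $c_c(\Gamma)$ is dense in $A_p(\Gamma)$, the constant $\Lambda_p(\Gamma)$ is unchanged if approximate identities are replaced by nets in $A_p(\Gamma)$, or in $c_c(\Gamma)$, that tend to $1$ pointwise.

\begin{prop} \cite[Proposition~6.3 and Theorem~6.7]{Chung}
We have
\[
\Lambda_p(\Gamma)=\Lambda(\Fp,\CV)=\Lambda(\Bu^\Gamma,\Bu^\Gamma).
\]
\end{prop}

\begin{proof}
For a bounded finite-rank map $T=\sum_jf_j(\cdot)c_j$ from $\Fp$ to $\CV$, put
\[
u_T(g)=T(\lambda_g)_{g,e}=\sum_jf_j(\lambda_g)(c_j\delta_e)(g).
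\]
Then $u_T\in\ell^p(\Gamma)\subseteq A_p(\Gamma)$. For finite $I\subseteq\Gamma$, \eqref{eq:DR} gives $m_{u_T}=R\circ(T\otimes\id)\circ\Delta$ on $B(\ell^p(I))$. Hence $\|u_T\|\leq\|T\|_{pcb}$ by Theorem~\ref{thm:daws}. If $T_\alpha$ tends to the inclusion, then $u_{T_\alpha}\to1$ pointwise. So the first constant is at most the second, and the second is at most the third by restriction.

Finally, let $u_\alpha\in c_c(\Gamma)$ tend to $1$ pointwise, with $\|u_\alpha\|\leq C$. By Lemma~\ref{lem:schur} and Theorem~\ref{thm:daws}, the $m_{u_\alpha}$ restrict to finite-rank maps on $\Bu^\Gamma$ with $\|m_{u_\alpha}\|_{pcb}\leq C$. They tend to the identity on finite propagation operators, hence on $\Bu$. So the third constant is at most the first.
\end{proof}

\end{document}
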